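\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\title{Hess's theorem and the sectional category of retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\msecat}{\operatorname{msecat}}
\newcommand{\relcat}{\operatorname{relcat}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\tensor}{\otimes}
\newcommand{\Ttop}{T^{\mathrm{top}}}

\begin{document}

\begin{abstract}
By a theorem of Hess, the rational Lusternik--Schnirelmann category of a space can be computed from dg modules over its minimal model. Carrasquel-Vera conjectured that the same holds for the sectional category of every map with a homotopy retraction. We disprove this. For every $m\geq 2$ there is such a map, from a wedge of two spheres to a closed manifold of dimension $4m+2$, whose module sectional category is $m$ and whose rational sectional category is $m+1$. The bound on $m$ and the dimension are both optimal. We also prove a necessary and sufficient condition that replaces the conjecture. It comes from a Sullivan model, built with the symmetrized tensor trick, whose differential is homogeneous up to an explicit error.

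As an application, we compute the rational sectional category of the product of a retract with the inclusion of a base point. It follows that Ganea's formula and the product formula fail for retracts, even rationally.
\end{abstract}

\maketitle

\section{Introduction}
The sectional category $\secat(f)$ of a map $f\colon Y\to X$ is the least $m$ such that $X$ is covered by $m+1$ open sets over each of which $f$ has a homotopy section \cite{Schwarz}. Lusternik--Schnirelmann category is the case where $Y$ is a point, and topological complexity \cite{Farber} is the case of a diagonal map. To compute it for the rationalization $f_0$, one has to decide whether a certain morphism of commutative dg algebras has a homotopy retraction. This is a non-linear problem. Asking only for a retraction of dg modules gives a linear problem and a lower bound, the \emph{module sectional category} $\msecat(f)$ of \cite{FGKV}.

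Hess \cite{Hess} proved that nothing is lost in this way when $Y$ is a point. Her theorem underlies the rational Ganea conjecture \cite{Hess,Jessup} and the product formula for rational category \cite{FHL}. For general maps the two invariants differ, by an example of Stanley \cite{Stanley}. His map has no homotopy retraction, whereas base point inclusions and diagonals do. This led Carrasquel-Vera to the following.

\begin{conjecture}[{\cite[Conjecture 9]{C2}}] \label{conj}
If $f_0$ admits a homotopy retraction, then $\msecat(f)=\secat(f_0)$.
\end{conjecture}

In this paper we show that the conjecture is false and find the statement that is true. Our tool is Berglund's symmetrized tensor trick, with the explicit transfer formulas for commutative algebras that it yields \cite{Berglund}. We use it to build a Sullivan model whose generators carry weights and whose differential preserves weight up to a controlled error (Proposition \ref{prop:model}). Dividing by the weight, just as the symmetrized homotopy divides by word length, then removes every obstruction to multiplicativity except the contribution of this error. When $Y$ is a point the error contributes nothing. Our counterexamples are arranged so that it contributes the fundamental class.

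The conjecture was known for base point inclusions \cite{Hess} and for formal maps \cite{C1}. The module invariant is known to be additive for maps with a retraction \cite{CPV}, and to be cohomological when $X$ satisfies Poincar\'e duality \cite{CKV}. We use both facts. The averaging argument in Section \ref{section:averaging} is a relative form of Hess's argument (see also \cite[\S 29]{FHT}), and the idea behind it is hers. Our examples are not diagonal maps, and we make no claim about the special case of topological complexity studied in \cite{JMP}.

\subsection*{Statements of results}
\begin{theorem}[Counterexamples] \label{thm:counter}
For every $m\geq 2$ there are a closed, simply connected, formal smooth manifold $X$ of dimension $4m+2$ and a map
$$f\colon S^{2m+2}\vee S^{2m+2}\to X$$
such that $f_0$ admits a homotopy retraction and
$$\msecat(f)=m,\qquad \secat(f_0)=m+1.$$
\end{theorem}

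The first of these is a $10$-manifold with Betti numbers $1,2,2,2,2,1$ in degrees $0,2,\ldots,10$. No counterexample has smaller dimension.

\begin{theorem}[Range of validity] \label{thm:range}
Suppose that $f_0$ admits a homotopy retraction and that $\msecat(f)=m$. If $m\leq 1$, or if $H^i(X;\QQ)=0$ for all $i\geq 4m+2$, then $\secat(f_0)=m$.
\end{theorem}

The corrected form of the conjecture is stated in terms of models.

\begin{definition} \label{def:split}
A \emph{split model} of $f$ is a model of the form
$$\varepsilon\colon R=A\tensor \Lambda W\to A,$$
where $R$ is a relative Sullivan algebra over $A$ and $\varepsilon$ is the identity on $A$. We require that $A^0=\QQ$, $A^1=0$, $W=W^{\geq 2}$, $\varepsilon(W)=0$ and $dW\subseteq R^+\cdot R^+$. We write $K=\ker\varepsilon=A\tensor\Lambda^+W$.
\end{definition}

Every map $f$ for which $f_0$ has a homotopy retraction has a split model. Take the minimal relative model of the retraction and replace each generator $w$ by $w-\varepsilon(w)$. The condition $\msecat(f)\leq m$ says that the inclusion $K^m\cdot K\to R$ is zero in the derived category $\Der(R)$. What is needed for $\secat(f_0)\leq m$ is that the \emph{same} ideal appear on both sides.

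\begin{theorem}[Relative Hess theorem] \label{thm:hess}
Let $\varepsilon\colon R\to A$ be a split model of $f$ and let $m\geq 1$. The following are equivalent.
\begin{enumerate}
\item $\secat(f_0)\leq m$.
\item There are a quasi-isomorphism of commutative dg algebras $R\to S$ and a dg ideal $J\subseteq S$, containing the image of $K$, such that the inclusion $K^mJ\to J$ is zero in $\Der(S)$.
\end{enumerate}
\end{theorem}

Hess's theorem is the case $A=\QQ$, $S=R$, $J=K$. In general one cannot insist on $J=K$. We show this in Section \ref{section:example} by a seven-dimensional example, which also refutes the rational form \cite[\S 5]{CGV} of a conjecture of Doeraene and El Haouari \cite{DE2}.

\subsection*{Application: Products}
The Ganea formula and the product formula hold for $\msecat$ of maps with a retraction \cite{C3,CPV}, so Conjecture \ref{conj} would have implied them for rational sectional category. The next theorem shows that, for each individual map, the conjecture is equivalent to Ganea's formula.

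\begin{theorem}[Product theorem] \label{thm:product}
Suppose that $f_0$ admits a homotopy retraction. Let $g\colon *\to X'$ be the inclusion of the base point in a space with $1\leq \cat(X'_0)<\infty$. Then
$$\secat\big((f\times g)_0\big)=\msecat(f)+\cat(X'_0).$$
\end{theorem}

\begin{corollary}
Let $f$ be one of the maps of Theorem \ref{thm:counter} and let $g\colon *\to S^k$, where $k\geq 2$. Then
$$\secat\big((f\times g)_0\big)=\secat(f_0)<\secat(f_0)+\secat(g_0).$$
\end{corollary}

\subsection*{Outline of the paper}
Section \ref{section:background} collects the results that we quote. In Section \ref{section:homotopy} we use the symmetrized homotopy to construct a small resolution of $R/K^{m+1}$, and in Section \ref{section:model} we transfer the multiplication to it and obtain the weighted model. Theorems \ref{thm:hess} and \ref{thm:range} are proved in Section \ref{section:averaging}, and Theorem \ref{thm:product} in Section \ref{section:products}. Theorem \ref{thm:counter} is proved in Section \ref{section:counter}. Once the examples are written down their verification is elementary, and that section can be read directly after Section \ref{section:background}. Section \ref{section:example} concerns relative category.

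\subsection*{Conventions}
Spaces are simply connected CW-complexes of finite type. Complexes are over $\QQ$ and have differentials of degree $+1$. A \emph{cdga} is a non-negatively graded commutative dg algebra, and $R^+$ denotes its part of positive degree. Linearity over a cdga is meant in the graded sense. If $R^0=\QQ$ and $R^1=0$, then a dg $R$-module that is free on generators of non-negative degree is semifree. Our reference for models and semifree modules is \cite{FHT}. Numbers of statements in \cite{C2} refer to the arXiv version.

\section{Background on sectional category and homotopy transfer} \label{section:background}
A cdga morphism $R\to R'$ has a \emph{homotopy retraction} if the inclusion of $R$ in a relative Sullivan model of it has a cdga retraction. The following extends the description of rational category by F\'elix and Halperin \cite{FH}.

\begin{theorem}[Carrasquel-Vera, {\cite[Theorem 8]{C2}}] \label{thm:CV}
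Let $\varepsilon\colon R\to A$ be a split model of $f$. Then $\secat(f_0)\leq m$ if and only if $R\to R/K^{m+1}$ has a homotopy retraction, and $\msecat(f)\leq m$ if and only if $R\to R/K^{m+1}$ has a retraction in $\Der(R)$.
\end{theorem}

\begin{theorem}[Carrasquel-Vera, Parent, Vandembroucq, {\cite[Theorem 1]{CPV}}] \label{thm:CPV}
If $f_0$ admits a homotopy retraction, then $\msecat(f\times g)=\msecat(f)+\msecat(g)$.
\end{theorem}

\begin{lemma} \label{lem:split}
For an inclusion $L\subseteq L'$ of dg modules over a cdga $S$, the following are equivalent.
\begin{enumerate}
\item The inclusion is zero in $\Der(S)$.
\item The projection $L'\to L'/L$ has a retraction in $\Der(S)$.
\item There is a quasi-isomorphism of dg modules $j\colon L'\to N$ with $j(L)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two are equivalent in any triangulated category, and (3) implies (1). Given (2), choose a semifree module $Q$ and a morphism $Q\to L'/L$ such that $L'\oplus Q\to L'/L$ is a quasi-isomorphism. Let $N$ be the mapping cone of $Q\to L'/L$.
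\end{proof}

The next argument is from \cite{FHL,CKV}.

\begin{lemma} \label{lem:PD}
Suppose that $H(R)$ is a Poincar\'e duality algebra and that $L\subseteq R$ is a dg ideal containing no cocycle that represents the fundamental class. Then $R\to R/L$ has a retraction in $\Der(R)$.
\end{lemma}

\begin{proof}
The fundamental class, of degree $n$ say, is non-zero in $H(R/L)$. Choose a chain map $\lambda\colon R/L\to\QQ[-n]$ that does not vanish on it. Then $x\mapsto\lambda(x\cdot-)$ is a morphism of dg modules $R/L\to\Hom(R,\QQ[-n])$. By Poincar\'e duality, its composite with $R\to R/L$ is a quasi-isomorphism.
\end{proof}

A \emph{contraction} $(p,i,h)$ of a complex $T$ onto a complex $P$ consists of chain maps $p\colon T\to P$, $i\colon P\to T$ and a homotopy $h$ such that
$$dh+hd=ip-1,\quad pi=1,\quad ph=0,\quad hh=0,\quad hi=0.$$
Suppose that $(d+t)^2=0$ and that $ht$ is locally nilpotent, and put $\Sigma=t(1-ht)^{-1}$. The Basic Perturbation Lemma (see \cite[\S 2]{Berglund}) says that
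\begin{equation} \label{eq:BPL}
p'=p+p\Sigma h,\qquad i'=i+h\Sigma i,\qquad h'=h+h\Sigma h
\end{equation}
is a contraction of $(T,d+t)$ onto $(P,d+p\Sigma i)$.

We regard $C_\infty$-structures and $C_\infty$-morphisms as $A_\infty$-structures and $A_\infty$-morphisms whose components vanish on shuffles.

\begin{theorem}[Transfer theorem, {\cite[\S\S 1, 12]{Berglund}, \cite{ChengGetzler}}] \label{thm:transfer}
Let $(p,i,h)$ be a contraction of a commutative dg algebra $T$ onto $P$. Put $\mu_1=d$, $i_1=i$ and, for $k\geq 2$,
$$\mu_k=\sum_{0<l<k}\pm\, p\,(i_l\cdot i_{k-l}),\qquad i_k=\sum_{0<l<k}\pm\, h\,(i_l\cdot i_{k-l}),$$
with the signs of the $A_\infty$ transfer formulas. Then $(\mu_k)$ is a $C_\infty$-structure on $P$ and $(i_k)$ is a $C_\infty$-morphism from $P$ to $T$.
\end{theorem}

\section{The symmetrized homotopy} \label{section:homotopy}
In this section and the next we fix a split model and an integer $m\geq 1$. Let $d_0w\in A^+\tensor W$ be the part of $dw$ that is linear in $W$. Let $\dot W$ and $\bar W$ be copies of $W$ with $|\dot w|=|w|$ and $|\bar w|=|w|-1$. Define an $R$-linear derivation $\sigma$ of
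$$C=R\tensor\Lambda(\dot W\oplus\bar W)$$
by $\sigma\dot w=\bar w$ and $\sigma\bar w=0$. The \emph{letters} of a monomial are its factors from $W$, $\dot W$ and $\bar W$. We start with the usual path algebra \cite[\S 15(c)]{FHT}, formed over $A$.

\begin{lemma} \label{lem:path}
The differential of $R$ extends to a differential $D$ on $C$ with the following properties.
\begin{enumerate}
\item The $A$-algebra map $R\to C$ given by $w\mapsto\dot w$ commutes with differentials.
\item The $R$-algebra map $C\to R$ given by $\dot w\mapsto w$, $\bar w\mapsto 0$ is a quasi-isomorphism of cdgas.
\item $D\bar w=\dot w-w-\sigma(d_0\dot w)+\rho(w)$, where each monomial in $\rho(w)$ has at least two letters, of which at least one is in $W$ or $\dot W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $R\tensor\Lambda(\bar W\oplus\hat W)$ with $D\bar w=\hat w$. Let $\sigma_0$ be the $A$-linear derivation that sends $w$ to $\bar w$ and kills $\bar W$ and $\hat W$. Put $\theta=D\sigma_0+\sigma_0D$. This derivation kills $A$, $\bar W$ and $\hat W$, and $\theta w=\hat w+\sigma_0dw$. Since $dw$ involves only generators of degree less than $|w|$, the derivation $\theta$ is locally nilpotent. For the same reason we may take $\dot w=e^\theta w$ in place of $\hat w$ as generators. This identifies the algebra with $C$ and gives (1) and (2).

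Modulo monomials with at least two letters we have $\dot w\equiv w+\hat w+\sigma_0d_0w$. So $\rho(w)$ consists of such monomials. Next, the ideal generated by all $w$ and all $\hat w+\sigma_0d_0w$ contains $\theta W$. It therefore contains the image of $\theta$, and hence the ideal $(W,\dot W)$. Both ideals have $A\tensor\Lambda\bar W$ as a complement, so they are equal. Thus $\rho(w)\in(W,\dot W)$.
\end{proof}

Put
$$T=C/(\dot W)^{m+1}=R\tensor\Lambda\bar W\tensor\Lambda^{\leq m}\dot W,\qquad \Ttop=R\tensor\Lambda\bar W\tensor\Lambda^m\dot W.$$
The algebra $C$ is semifree over the copy $A\tensor\Lambda\dot W$ of $R$. Tensoring the map of Lemma \ref{lem:path}(2) over this copy with $R/K^{m+1}$ gives a quasi-isomorphism of $R$-algebras
$$\xi\colon T\to R/K^{m+1}.$$
In the same way, $\xi$ restricts to a quasi-isomorphism $\Ttop\to K^m/K^{m+1}$.

Let $\Phi^q$ be the $q$-th power of the ideal $(W,\dot W)$ in $T$. Write $D=D_0+t$, where $D_0$ is the derivation that equals $d$ on $R$ and has
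$$D_0\dot w=d_0\dot w,\qquad D_0\bar w=\dot w-\sigma(d_0\dot w).$$
Then $D_0^2=0$ and $t$ is $R$-linear. By Lemma \ref{lem:path}, $t\Phi^q\subseteq\Phi^{q+1}$. Finally, put
$$M=\sigma\big(\Lambda\bar W\tensor\Lambda^{m+1}\dot W\big)\subseteq\Lambda\bar W\tensor\Lambda^m\dot W,\qquad P=R\oplus (R\tensor M)\subseteq T.$$
The space $M$ lies in degrees $\geq 2m+1$. The induced filtration on $P$ is
\begin{equation} \label{eq:filtration}
\Phi^qP=K^q\oplus (K^{q-m}\tensor M),
\end{equation}
where $K^l=R$ for $l\leq 0$.

\begin{proposition} \label{prop:contraction}
There are a dg $R$-module differential $D'$ on $P$ and an $R$-linear contraction $(p',i',h')$ of $(T,D)$ onto $(P,D')$ with the following properties.
\begin{enumerate}
\item $p'$ and $i'$ are the identity on $R$, and $h'(R)=0$.
\item $p'$ and $i'$ preserve $\Phi$, and $h'\Phi^q\subseteq\Phi^{q-1}$.
\item For $z\in M$ we have $D_0z\in A^+\tensor M$ and
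$$D'z-D_0z\in K^{m+1}\oplus (K\tensor M),\quad Dz-D_0z\in K\Ttop,\quad i'z-z\in KT.$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\ell$ be the derivation of $C$ that counts letters from $\dot W\oplus\bar W$. Let $\kappa$ be the $R$-linear derivation with $\kappa\bar w=\dot w$ and $\kappa\dot w=0$. On generators one checks that $\kappa\sigma+\sigma\kappa=\ell$ and that $D_0-\kappa$ anticommutes with $\sigma$. Put $h=0$ on $R$ and $h=-\sigma/\ell$ where $\ell>0$. This is the symmetrized tensor trick homotopy \cite[\S 5]{Berglund} associated with the contraction of $A\tensor(\dot W\oplus\bar W)$ onto zero.

Regard $T$ as the span of the monomials with at most $m$ letters from $\dot W$. It is stable under $h$. In $T$ we have $D_0h+hD_0=\pi-1$, where $\pi$ is the identity on $R$, equals $\sigma\kappa/\ell$ on $\Ttop$ (computed in $C$), and is zero on all other monomials. The map $\pi$ is a projection onto $P$. Since $\sigma^2=0$, and since $h$ produces monomials with $\ell>0$ and fewer than $m$ letters from $\dot W$, we have $hh=0$, $h\pi=0$ and $\pi h=0$. Thus $\pi$ and $h$ give an $R$-linear contraction $(p,i,h)$ of $(T,D_0)$ onto $(P,D_0)$. Here $p$ and $i$ preserve $\Phi$ and $h$ lowers it by at most one. For $z\in M$ we have $D_0z\in A^+\tensor M$, because $D_0-\kappa$ anticommutes with $\sigma$.

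Count the letters of a monomial, with those from $W$ counted twice. This number is preserved by $h$, strictly increased by $t$, and bounded in each degree. So $ht$ is locally nilpotent, and we may apply \eqref{eq:BPL}. Property (1) holds because $t$ and $h$ vanish on $R$. Property (2) holds because $\Sigma$ raises $\Phi$ by one. For the same reason, $D'z-D_0z\in\Phi^{m+1}P$, which is given by \eqref{eq:filtration}. Lastly, $tz\in\Ttop\cap\Phi^{m+1}=K\Ttop$, and $h$ and $t$ preserve $KT$. This gives the rest of (3).
\end{proof}

\section{The weighted model} \label{section:model}
Suppose that $B=R\tensor\Lambda Z$ with $Z=\bigoplus_{k\geq 1}Z_k$. Give $R$ weight zero and $Z_k$ weight $k$. We write $E$ for the derivation that multiplies an element by its weight, and we put $B_k=R\tensor\Lambda Z_{\leq k}$.

\begin{proposition} \label{prop:model}
The projection $R\to R/K^{m+1}$ has a relative Sullivan model $B=R\tensor\Lambda Z$ of this form with the following properties.
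\begin{enumerate}
\item $Z_k$ lies in degrees $\geq 2km+1$, and $R\oplus(R\tensor Z_1)=P$ as dg modules.
\item $dZ_k\subseteq (R^+\tensor Z_k)\oplus B_{k-1}$.
\item $(dE-Ed)(Z)\subseteq K^{m+1}+K^m\cdot Z$.
\item The quasi-isomorphism $B\to R/K^{m+1}$ sends $Z$ into $K/K^{m+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:transfer} to the contraction of Proposition \ref{prop:contraction}. The formulas show that the maps $i_k$, and the operations $\mu_k$ for $k\geq 2$, are $R$-multilinear. They also show, by induction and the identities $h'i'=0$, $h'h'=0$, $p'h'=0$, that $1\in R$ is a strict unit. That is, $1$ is a unit for $\mu_2$, and the maps $\mu_k$ for $k\geq 3$ and $i_k$ for $k\geq 2$ vanish when an argument is $1$. Since $M\subseteq\Phi^m$, another induction gives
$$i_k(M^{\tensor k})\subseteq\Phi^{k(m-1)+1}\quad(k\geq 1),\qquad \mu_k(M^{\tensor k})\subseteq\Phi^{k(m-1)+2}\quad (k\geq 2).$$
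For $k\geq 2$ we have $k(m-1)+2\geq 2m$, so \eqref{eq:filtration} yields
\begin{equation} \label{eq:estimate}
\mu_k(M^{\tensor k})\subseteq K^{2m}\oplus(K^m\tensor M).
\end{equation}

Form the commutative cobar construction on the Harrison bar construction of $P$, both over $R$. This is the free unital commutative $R$-algebra on $R$-multilinear symbols $[x_1|\cdots|x_k]$, where $x_i\in P$, that vanish on shuffles. Such a symbol has degree $\sum|x_i|-k+1$, and
\begin{align*}
d[x_1|\cdots|x_k]={}&\sum_{l\geq 1}\sum_i\pm[x_1|\cdots|\mu_l(x_i,\ldots,x_{i+l-1})|\cdots|x_k]\\
&+\sum_{0<i<k}\pm[x_1|\cdots|x_i]\,[x_{i+1}|\cdots|x_k].
\end{align*}
Let $B$ be the quotient by the ideal generated by $[1]-1$ and by all symbols of length at least two that have an entry $1$. This ideal is stable under $d$ because the unit is strict. As a graded algebra, $B=R\tensor\Lambda Z$, where $Z_k$ is spanned by the symbols of length $k$ with entries in $M$. This gives (1).

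Now take all $x_i$ in $M$. The terms of the second sum have weight $k$ and lie in $B_{k-1}$. In the first sum, split each value of $\mu_l$ into its components in $R$ and in $R\tensor M$.
\begin{itemize}
\item The component of $\mu_1$ in $R\tensor M$ contributes terms in $R^+\tensor Z_k$, by Proposition \ref{prop:contraction}(3). These have weight $k$.
\item For $l\geq 2$, the component in $R\tensor M$ contributes terms in $K^m\cdot Z_{k-l+1}$, by \eqref{eq:estimate}.
\item The component in $R$ contributes zero unless $l=k$. In that case it lies in $K^{m+1}$, by Proposition \ref{prop:contraction}(3) if $k=1$ and by \eqref{eq:estimate} if $k\geq 2$.
\end{itemize}
This proves (2) and (3). It also shows that $dz$ involves only generators of degree less than $|z|$, so $B$ is a relative Sullivan algebra.

The differential does not raise weight, and the part of $B$ of weight at most one is $P$. For $k\geq 2$, the $k$-th quotient of the weight filtration is the arity $k$ Koszul complex of the commutative operad, tensored over $\Sigma_k$ with the $k$-th tensor power over $R$ of $P/R$. That Koszul complex is acyclic \cite[Chapter 13]{LV}, hence equivariantly contractible. So $P\to B$ is a quasi-isomorphism.

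The strictly unital $C_\infty$-morphism $(i_k)$ defines a morphism of $R$-algebras $B\to T$. It restricts to $i'$ on $P$, so it is a quasi-isomorphism. It sends $Z$ into $\Phi^1$. Composing with $\xi$ gives the required model and (4).
\end{proof}

\section{Averaging over the weight} \label{section:averaging}
If $\varphi\colon B\to S$ is a morphism of $R$-algebras and $N$ is a dg $S$-module, a \emph{$\varphi$-derivation} $B\to N$ will mean an $R$-linear derivation for the $B$-module structure given by $\varphi$. Such a derivation is determined by its values on $Z$, and these are arbitrary.

\begin{proposition} \label{prop:averaging}
Let $R\to S$ be a cdga morphism and let $J\subseteq S$ be a dg ideal containing the image of $K$. If $K^mJ\to J$ is zero in $\Der(S)$, then $R\to S$ extends to a cdga morphism $\varphi\colon B\to S$ with $\varphi(Z)\subseteq J$.
\end{proposition}

\begin{proof}
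By Lemma \ref{lem:split} there is a quasi-isomorphism of dg $S$-modules $j\colon J\to N$ that kills $K^mJ$. By induction on $k$ we construct $\varphi$ on $B_k$, with $\varphi(Z_{\leq k})\subseteq J$, together with a $\varphi$-derivation $\eta\colon B_k\to N$ of degree $-1$ such that
\begin{equation} \label{eq:gauge}
d\eta+\eta d=j\varphi E.
\end{equation}
The right hand side makes sense because $\varphi E$ takes values in $J$. On $B_0=R$ we take $\eta=0$.

Suppose that $\varphi$ and $\eta$ are given on $B_{k-1}$. Put $F=R\tensor Z_k$. For $z\in F$, write
$$dz=\partial z+q(z),\qquad \partial z\in F,\quad q(z)\in B_{k-1}.$$
Then $(F,\partial)$ is a semifree dg $R$-module, $q$ is $R$-linear, and $dq+q\partial=0$. Moreover,
$$(dE-Ed)z=k\,q(z)-Eq(z).$$
By Proposition \ref{prop:model}(3), this element lies in $K^{m+1}+K^m\cdot Z$. Two things follow. First, the weight zero part of $q(z)$ lies in $K^{m+1}$, so $c=\varphi q$ takes values in $J$. It is a cocycle of degree one in $\Hom_R(F,J)$. Second, $\varphi$ sends $kq(z)-Eq(z)$ into $K^mJ$, which is killed by $j$. Using \eqref{eq:gauge}, we get
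$$k\,jc=j\varphi Eq=d(\eta q)-(\eta q)\partial.$$
Thus $jc$ is the coboundary of $\eta q/k$.

Since $F$ is semifree, $j$ induces a quasi-isomorphism $\Hom_R(F,J)\to\Hom_R(F,N)$. Hence $c$ is the coboundary of some $a\colon F\to J$ of degree zero. Then $ja-\eta q/k$ is a cocycle. After changing $a$ by a cocycle, we may assume that it is a coboundary. So there is $b\colon F\to N$ of degree $-1$ with
$$da-a\partial=c,\qquad db+b\partial=k\,ja-\eta q.$$
Extend $\varphi$ by $a$ and $\eta$ by $b$ on $Z_k$. The first equation says that $\varphi$ commutes with the differentials. The second says that \eqref{eq:gauge} holds on $Z_k$. Both sides of \eqref{eq:gauge} are $\varphi$-derivations, so it holds on $B_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hess}]
Assume (2). Proposition \ref{prop:averaging} gives a morphism of $R$-algebras $B\to S$. Since $R\to S$ is a quasi-isomorphism, the lifting lemma \cite[\S 14(a)]{F{}HT} gives a morphism of $R$-algebras $B\to R$. By Theorem \ref{thm:CV}, $\secat(f_0)\leq m$.

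Assume (1), and let $\varphi\colon B\to R$ be a retraction. Factor it as $B\to S\to R$, where $S$ is a relative Sullivan algebra over $B$ and $S\to R$ is a quasi-isomorphism. Then the composite $R\to B\to S$ is a quasi-isomorphism. Let $I\subseteq J_0\subseteq B$ be the kernels of the maps from $B$ to $R/K^{m+1}$ and to $A$, and put $J=J_0S$. We have $K\subseteq J_0$ and $K^mJ_0\subseteq I$, so $K^mJ\to J$ factors through $IS$. Now $I$ is acyclic and $S$ is semifree over $B$, so $IS\cong I\tensor_BS$ is acyclic. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
We only need to show that $\secat(f_0)\leq m$. If $m=0$, then $H(\varepsilon)$ is injective as well as surjective, so $f_0$ is an equivalence.

Let $m=1$. Then $K^2\to R$ is zero in $\Der(R)$, hence in $\Der(A)$. Since $R=A\oplus K$ as dg $A$-modules, $K^2\to K$ is zero in $\Der(A)$. By Lemma \ref{lem:split}, there is a quasi-isomorphism of dg $A$-modules $j\colon K\to N$ that kills $K^2$. If we let $R$ act on $N$ through $\varepsilon$, then $j$ is $R$-linear. So Theorem \ref{thm:hess} applies with $S=R$ and $J=K$.

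Finally, let $m\geq 1$ and suppose that $H^{\geq 4m+2}(R)=0$. The semifree module $P$ has an $R$-linear chain map to $R$ that is the identity on $R$. This extends to a morphism of $R$-algebras $B_1\to R$. The remaining generators of $B$ have degrees $\geq 4m+1$, so the obstructions to extending over them lie in $H^{\geq 4m+2}(R)=0$.
\end{proof}

\section{Products} \label{section:products}
We first give a criterion for Theorem \ref{thm:hess} to apply with $J=K$.

\begin{lemma} \label{lem:defect}
Let $m\geq 1$ and let $r\colon R/K^{m+1}\to R$ be a retraction in $\Der(R)$. If the restriction of $\varepsilon r$ to $K^m/K^{m+1}$ is zero in $\Der(R)$, then $K^{m+1}\to K$ is zero in $\Der(R)$.
\end{lemma}

\begin{proof}
Represent $r$ by an $R$-linear chain map $T\to R$ with $r(1)=1$. Since $\Ttop$ is a semifree resolution of $K^m/K^{m+1}$, there is an $R$-linear map $s\colon\Ttop\to A$ of degree $-1$ with $\varepsilon r=ds+sD$ on $\Ttop$. Let $\tilde s\colon P\to R$ be the $R$-linear map that vanishes on $R$ and equals $s$ on $M$, where we use the inclusion $A\subseteq R$. Put
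$$r'=ri'-d\tilde s-\tilde sD'\colon P\to R.$$
This is an $R$-linear chain map, and it is the identity on $R$. For $z\in M$, Proposition \ref{prop:contraction}(3) gives
$$\varepsilon ri'(z)=\varepsilon r(z)=ds(z)+s(D_0z),\qquad \varepsilon\tilde s(D'z)=s(D_0z).$$
Hence $r'(M)\subseteq K$. So $r'$ restricts to a retraction onto $K$ of the dg submodule $K\oplus(R\tensor M)$ of $P$. The quasi-isomorphism $\xi i'$ maps this submodule into $K/K^{m+1}$, and both quotients are $A$. So the submodule is quasi-isomorphic to $K/K^{m+1}$ under $K$, and Lemma \ref{lem:split} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
Put $a=\msecat(f)$ and $c=\cat(X_0')$. By Hess's theorem, $\msecat(g)=c$. By Theorem \ref{thm:CPV},
$$\secat((f\times g)_0)\geq\msecat(f\times g)=a+c.$$
For the opposite inequality we may assume that $a$ is finite.

Let $\varepsilon_1\colon R_1\to A$ be a split model of $f$, with kernel $K_1$, and let $\Lambda V$ be the minimal model of $X'$. Then $R=R_1\tensor\Lambda V\to A$ is a split model of $f\times g$. With $m=a+c$, we have
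$$K^{m+1}\subseteq (K_1^{a+1}\tensor\Lambda V)+(R_1\tensor\Lambda^{>c}V).$$
Choose module retractions $r_1$ of $R_1\to R_1/K_1^{a+1}$ and $r_2$ of $\Lambda V\to\Lambda V/\Lambda^{>c}V$. The composite
$$r\colon R/K^{m+1}\longrightarrow R_1/K_1^{a+1}\tensor\Lambda V/\Lambda^{>c}V\xrightarrow{\ r_1\tensor r_2\ }R$$
is a retraction in $\Der(R)$.

The module $\Lambda V/\Lambda^{>c}V$ has a semifree resolution that is $\QQ$ in degree zero. So the composite of $r_2$ with the augmentation $\Lambda V\to\QQ$ is the augmentation. It follows that $\varepsilon r$ factors through the projection $R/K^{m+1}\to R_1/K_1^{a+1}$. This projection kills $K^m$, because $m\geq a+1$. By Lemma \ref{lem:defect}, $K^{m+1}\to K$ is zero in $\Der(R)$. Theorem \ref{thm:hess} now gives $\secat((f\times g)_0)\leq m$.
\end{proof}

\section{The counterexamples} \label{section:counter}
Fix $m\geq 2$. To see where to look, let $x,y\in K$ be even cocycles. In $B$ there are elements $z_1,z_2,z_3$ of weight one with
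$$dz_1=x^{m+1},\qquad dz_2=x^my,\qquad dz_3=yz_1-xz_2.$$
The cocycle $z_2z_1-x^mz_3$ is not homogeneous. Its second term is the simplest error of the kind allowed by Proposition \ref{prop:model}(3), and it escapes the averaging if $z_3$ cannot be sent into $K$. We will tilt the augmentation so that this happens.

Let
$$L=\QQ[x,y]/(x^{m+1},\,x^my,\,y^2),\qquad |x|=|y|=2.$$
Let $L^\vee$ be the dual $L$-module, graded so that the element $v^\vee$ dual to a monomial $v$ has degree $4m+2-|v|$. Let $H=L\oplus L^\vee$ be the square zero extension. It is a Poincar\'e duality algebra of dimension $4m+2$, concentrated in even degrees. The socle of $L$ is spanned by $x^m$ and $x^{m-1}y$, so $H$ is generated by $x$, $y$ and the elements
$$a=(x^m)^\vee,\qquad u=(x^{m-1}y)^\vee$$
of degree $2m+2$. The fundamental class is $1^\vee=x^ma$. The subalgebra $A=\QQ\oplus\QQ a\oplus\QQ u$, with zero differential, is a model of $S^{2m+2}\vee S^{2m+2}$.

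We use a further grading by $\mathbb N^2$, called \emph{multidegree}. The elements $x$ and $y$ have multidegrees $(1,0)$ and $(0,1)$, and $v^\vee$ has multidegree $(2m+1,1)$ minus that of $v$. We call $i+j$ the \emph{size} of $(i,j)$, and we say that $(i,j)$ is \emph{small} if $j\leq 1$ and $i+j\leq m+2$.

\begin{lemma} \label{lem:example}
The inclusion $A\to H$ has a multigraded relative Sullivan model $R=A\tensor\Lambda W\to H$, with $dW\subseteq R^+\cdot R^+$, whose generators of small multidegree are as follows.
$$
\begin{array}{c|ccccc|cc}
 & x & y & \alpha & \beta & b & a & u\\ \hline
\text{degree} & 2 & 2 & 2m+1 & 2m+1 & 2m+2 & 2m+2 & 2m+2\\
\text{multidegree} & (1,0) & (0,1) & (m+1,0) & (m,1) & (m+1,1) & (m+1,1) & (m+2,0)
\end{array}
$$
Here $a,u\in A$ and $x,y,\alpha,\beta,b\in W$. We have
$$dx=dy=0,\qquad d\alpha=x^{m+1},\qquad d\beta=x^my,\qquad db=y\alpha-x\beta,$$
and $\alpha$, $\beta$, $b$ are sent to zero in $H$.
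\end{lemma}

\begin{proof}
In small multidegrees, $A\tensor\Lambda(x,y,\alpha,\beta,b)$ is spanned by the monomials in $x$ and $y$ and by $\alpha$, $x\alpha$, $y\alpha$, $\beta$, $x\beta$, $b$, $a$, $u$. Its cohomology in these multidegrees has as a basis the elements $x^i$ for $i\leq m$, $x^iy$ for $i\leq m-1$, $a$ and $u$. The same elements form a basis of $H$ in small multidegrees.

The map to $H$ is surjective. We kill the kernel of the induced map in cohomology by adjoining generators, by induction on size. A generator of multidegree $(i,j)$ affects only the multidegrees $(i',j')$ with $i'\geq i$ and $j'\geq j$, so no small multidegree is touched. The differential of a new generator is a polynomial in generators of smaller size. It is therefore decomposable, and the new generator has degree at least three.
\end{proof}

Define a morphism of $A$-algebras $\varepsilon\colon R\to A$ by
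$$\varepsilon(b)=a$$
and by sending all other generators in $W$ to zero. It commutes with the differentials, because $dW\subseteq R^+\cdot R^+$ and $A^+\cdot A^+=0$. After replacing the generator $b$ by
$$\tilde b=b-a,$$
it is a split model in the sense of Definition \ref{def:split}. The ideal $K$ is generated by $x$, $y$, $\alpha$, $\beta$, $\tilde b$ and the generators whose multidegrees are not small. In particular, $K$ is multigraded.

\begin{proposition} \label{prop:module}
The projection $R\to R/K^{m+1}$ has a retraction in $\Der(R)$.
\end{proposition}

\begin{proof}
The fundamental class has degree $4m+2$ and multidegree $(2m+1,1)$. By Lemma \ref{lem:PD}, it suffices to show that $K^{m+1}$ has no non-zero cocycle of this degree and multidegree.

Consider a monomial in $K^{m+1}$ of multidegree $(2m+1,1)$. It has size $2m+2$, and at least $m+1$ of its factors are generators of $K$.
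\begin{itemize}
\item It has no factor $a$ or $u$, since the other factors would have total size $m$.
\item It has no factor that is a generator whose multidegree is not small. Such a factor would have size at least $m+3$, leaving room for at most $m-1$ others.
\item It is not $\alpha\beta$, which has only two factors, since $m\geq 2$.
\end{itemize}
The remaining monomials of this multidegree are
$$x^{2m+1}y,\qquad x^my\alpha,\qquad x^{m+1}\beta,\qquad x^m\tilde b.$$
Only the last has degree $4m+2$, and $d(x^m\tilde b)=x^m(y\alpha-x\beta)\neq 0$.
\end{proof}

\begin{proposition} \label{prop:algebra}
The map $H(R)\to H(R/K^{m+1})$ has no retraction as a morphism of graded algebras.
\end{proposition}

\begin{proof}
Put $\omega=\beta\alpha-x^m\tilde b$. Then
$$d\omega=x^my\alpha-x^{m+1}\beta-x^m(y\alpha-x\beta)=0.$$
The image of $\omega$ in $H$ is $x^ma$, so $\omega$ represents the fundamental class. In $R/K^{m+1}$, the elements $\alpha$ and $\beta$ are cocycles and $\omega=\beta\alpha$. A multiplicative retraction would therefore express the fundamental class of $H$ as a product of two classes of odd degree. But $H$ is zero in odd degrees.
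\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The algebra $H$ is a simply connected Poincar\'e duality algebra, and its dimension is greater than four and not divisible by four. By the realization theorem of Sullivan \cite[Theorem 13.2]{Sullivan} and Barge \cite{Barge}, $(H,0)$ is a model of a closed, simply connected smooth manifold $X$. The morphism $\varepsilon$ models a map from the rationalization of $S^{2m+2}\vee S^{2m+2}$ to $X_0$, and $A\to R$ models a homotopy retraction of it. After precomposition with a self-equivalence that multiplies the two spheres by a non-zero integer, this map is the rationalization of a map $f\colon S^{2m+2}\vee S^{2m+2}\to X$.

By Theorem \ref{thm:CV} and Proposition \ref{prop:module}, $\msecat(f)\leq m$. Equality holds because the cocycle $x^m\in K^m$ is non-zero in $H$. By Theorem \ref{thm:CV} and Proposition \ref{prop:algebra}, $\secat(f_0)\geq m+1$. Finally, $X$ is formal and $(H^+)^{m+2}=0$, so $\secat(f_0)\leq\cat(X_0)\leq m+1$.
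\end{proof}

\section{Example: Relative category} \label{section:example}
The relative category $\relcat(f)$ of \cite{DE1} is defined by asking for a homotopy section of the Ganea map that is compatible with the canonical one over $Y$. Doeraene and El Haouari conjectured in \cite{DE2} that it equals $\secat(f)$ when $f$ has a homotopy retraction.

Suppose that $K^{m+1}\to K$ is zero in $\Der(R)$, where $m\geq 1$. Then Proposition \ref{prop:averaging} gives a retraction $B\to R$ that sends $Z$ into $K$. By Proposition \ref{prop:model}(4), this retraction commutes with the maps to $A$. By \cite[Theorem 11]{C2}, it follows that $\relcat(f_0)\leq m$. So the next example shows that the freedom to enlarge $K$ in Theorem \ref{thm:hess} is needed.

\begin{proposition}
Let $X=\CP^2\vee(S^2\times S^5)$. Let $\iota_2$ and $\iota_5$ be the inclusions of the two factors of $S^2\times S^5$, and let $\nu\colon S^5\to\CP^2$ be the Hopf map. Then $f=\iota_5+\nu\colon S^5\to X$ has a homotopy retraction, and
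$$\secat(f)=\secat(f_0)=2,\qquad \relcat(f_0)\geq 3.$$
\end{proposition}

\begin{proof}
A retraction is given by collapsing $\CP^2$ and projecting onto $S^5$. We have $\secat(f_0)\leq\secat(f)\leq\cat(X)=2$. The generator of $H^2(\CP^2;\QQ)$ lies in the kernel of $f^*$ and has non-zero square, so equality holds throughout.

The space $X$ is obtained from $\CP^2\vee S^2\vee S^5$ by attaching a $7$-cell along $[\iota_2,\iota_5]$. Attaching a $6$-cell to this wedge along $f$ gives a space equivalent to $\CP^2\vee S^2$, in which $\iota_5$ becomes $-\nu$. The cofiber of $f$ is therefore equivalent to
$$(\CP^2\vee S^2)\cup_{[\iota_2,\nu]}e^7.$$
This is the space of Lemaire and Sigrist \cite{LS}, whose rational category is $3$. The relative category of a map is at least the category of its cofiber \cite{DE1}, so $\relcat(f_0)\geq 3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barge} J. Barge, \emph{Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 469--501.

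\bibitem{Berglund} A. Berglund, \emph{Homological perturbation theory for algebras over operads}, Algebr. Geom. Topol. \textbf{14} (2014), 2511--2548.

\bibitem{C1} J. G. Carrasquel-Vera, \emph{Computations in rational sectional category}, Bull. Belg. Math. Soc. Simon Stevin \textbf{22} (2015); arXiv:1205.4597.

\bibitem{C2} J. G. Carrasquel-Vera, \emph{The rational sectional category of certain maps}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017); arXiv:1503.07314.

\bibitem{C3} J. G. Carrasquel-Vera, \emph{The Ganea conjecture for rational approximations of sectional category}, J. Pure Appl. Algebra \textbf{220} (2016); arXiv:1506.03866.

\bibitem{CGV} J. G. Carrasquel-Vera, J. M. Garc\'ia-Calcines and L. Vandembroucq, \emph{Relative category and monoidal topological complexity}, Topology Appl. \textbf{171} (2014), 41--53.

\bibitem{CKV} J. G. Carrasquel-Vera, T. Kahl and L. Vandembroucq, \emph{Rational approximations of sectional category and Poincar\'e duality}, Proc. Amer. Math. Soc. \textbf{144} (2016); arXiv:1410.1689.

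\bibitem{CPV} J. G. Carrasquel-Vera, P.-E. Parent and L. Vandembroucq, \emph{Module sectional category of products}, arXiv:1601.06575.

\bibitem{ChengGetzler} X. Z. Cheng and E. Getzler, \emph{Transferring homotopy commutative algebraic structures}, J. Pure Appl. Algebra \textbf{212} (2008), 2535--2542.

\bibitem{DE1} J.-P. Doeraene and M. El Haouari, \emph{Up-to-one approximations of sectional category and topological complexity}, Topology Appl. \textbf{160} (2013), 766--783.

\bibitem{DE2} J.-P. Doeraene and M. El Haouari, \emph{When does secat equal relcat?}, Bull. Belg. Math. Soc. Simon Stevin \textbf{20} (2013), 769--776.

\bibitem{Farber} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

\bibitem{FH} Y. F\'elix and S. Halperin, \emph{Rational L.-S. category and its applications}, Trans. Amer. Math. Soc. \textbf{273} (1982), 1--37.

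\bibitem{FHL} Y. F\'elix, S. Halperin and J.-M. Lemaire, \emph{The rational LS category of products and of Poincar\'e duality complexes}, Topology \textbf{37} (1998), 749--756.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{FGKV} L. Fern\'andez Su\'arez, P. Ghienne, T. Kahl and L. Vandembroucq, \emph{Joins of DGA modules and sectional category}, Algebr. Geom. Topol. \textbf{6} (2006), 119--144.

\bibitem{Hess} K. Hess, \emph{A proof of Ganea's conjecture for rational spaces}, Topology \textbf{30} (1991), 205--214.

\bibitem{Jessup} B. Jessup, \emph{Rational L-S category and a conjecture of Ganea}, J. Pure Appl. Algebra \textbf{65} (1990), 57--67.

\bibitem{JMP} B. Jessup, A. Murillo and P.-E. Parent, \emph{Rational topological complexity}, Algebr. Geom. Topol. \textbf{12} (2012), 1789--1801.

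\bibitem{LS} J.-M. Lemaire and F. Sigrist, \emph{Sur les invariants d'homotopie rationnelle li\'es \`a la L.S. cat\'egorie}, Comment. Math. Helv. \textbf{56} (1981), 103--122.

\bibitem{LV} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Grundlehren der mathematischen Wissenschaften 346, Springer, 2012.

\bibitem{Schwarz} A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

\bibitem{Stanley} D. Stanley, \emph{The sectional category of spherical fibrations}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3137--3143.

\bibitem{Sullivan} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\end{thebibliography}

\end{document}
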